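\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[The colorful Goodman--Pollack--Wenger theorem]
{A short proof of the colorful Goodman--Pollack--Wenger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Goodman--Pollack--Wenger theorem characterizes the finite families of
convex sets in $\mathbb{R}^d$ that can be met by one hyperplane. Holmsen
extended it to families colored by a matroid, settling a conjecture of Arocha,
Bracho, and Montejano. We give a short proof of Holmsen's theorem for arbitrary
matroids. It applies the Borsuk--Ulam theorem to one explicit map, and uses
neither triangulations nor the connectivity of matroid complexes.
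\end{abstract}

\maketitle

\section{Introduction}

A {\em transversal} to a family of convex sets is a flat that meets all of
them. For lines in the plane, Hadwiger \cite{Had} found the following
criterion:

\begin{quote}
{\em Finitely many pairwise disjoint planar convex sets can be met by one line
exactly when they can be numbered so that every three of them are met, in
increasing order, by some directed line.}
\end{quote}

Goodman and Pollack \cite{GP} carried this over to hyperplanes in
$\mathbb{R}^d$, with a point configuration in $\mathbb{R}^{d-1}$ playing the
part of the numbering. Wenger \cite{Wen} allowed the planar sets to overlap,
and Pollack and Wenger \cite{PW} united the two extensions by means of the
Borsuk--Ulam theorem.

Arocha, Bracho, and Montejano \cite{ABM} proved a colorful version in the plane
and conjectured one in every dimension. Holmsen and Rold\'an-Pensado \cite{HR}
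obtained it with a larger number of colors, and Holmsen \cite{Hol} (see also
\cite{CGH}) proved the conjecture. His theorem allows the coloring to be any
matroid, in the manner of Kalai and Meshulam \cite{KM}.

\medskip

Holmsen's proof builds a $\mathbb{Z}_2$-complex on a doubled copy of the
matroid, subdivides a sphere by a hyperplane arrangement, and constructs an
equivariant map into the complex one skeleton at a time. The extension steps
rest on the theorem that the independence complex of a matroid of rank $r$ is
$(r-2)$-connected \cite{BKL}. The later proofs that we know of share this
ingredient. Sadovek \cite{Sad} develops the method to reach transversals of any
dimension. Sober\'on takes the connectivity as an axiom, which he verifies for
matroids by shellability, and so generalizes both Sadovek's theorem
\cite{Sob1} and the closely related covering theorems of Frick and Wellner
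\cite{FW, Sob2}.

In this note we prove Holmsen's theorem without complexes, subdivisions, or
connectivity. The odd map is given by a formula, and a count of parameters
shows that each of its zeros yields the required transversal. The only
topology left is the Borsuk--Ulam theorem, which the proof of the uncolored
theorem already uses.

\subsubsection*{Notation and terminology}
Families are indexed, so different members may be equal as sets, and convex
sets are nonempty.\footnote{Nothing is lost by this convention. An empty member
can be replaced by $d+1$ affinely independent one-point sets, which take its
place in the matroid as parallel elements and inherit its value of $\varphi$.
This preserves $(\ast)$, and every hyperplane misses one of them.}
For a family $G$, the convex hull of its union is denoted by $\conv G$.
In a matroid with rank function $\mu$, a set $G$ is {\em independent} if
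$\mu(G)=|G|$, and a {\em circuit} is a minimal dependent set. If a set contains
a circuit, then deleting one element of that circuit leaves the rank of the set
unchanged. We use two further textbook facts.
\begin{itemize}
\item The Borsuk--Ulam theorem: every continuous map $f:S^n\to\mathbb{R}^n$
that is {\em odd}, meaning $f(-y)=-f(y)$, has a zero \cite[Theorem 2.1.1]{Mat}.
\item In a field generated over a subfield $K$ by $n$ elements, at most $n$
elements can be algebraically independent over $K$
\cite[Chapter VIII, \S1]{Lang}.
\end{itemize}

\subsubsection*{Main result}
Here is the statement to be proved.

\begin{theorem*}[Holmsen \cite{Hol}]
Let $0\leq k<d$, let $\mu$ be the rank function of a matroid on a finite family
$F$ of convex sets in $\mathbb{R}^d$, and let $\varphi:F\to\mathbb{R}^k$.
Assume that
\[
\conv G_1\cap\conv G_2=\emptyset \implies
\conv\varphi(G_1)\cap\conv\varphi(G_2)=\emptyset \tag{$\ast$}
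\]
for all $G_1,G_2\subset F$ with $\mu(G_1\cup G_2)=|G_1|+|G_2|$.
Then some subfamily $G\subset F$ with $\mu(F\setminus G)\leq k+1$ has a
hyperplane transversal.
\end{theorem*}

\subsubsection*{Remark}
Suppose that $F$ is split into $k+2$ color classes and that the independent
sets are those with no repeated color. The conclusion is then that a hyperplane
meets every member of some class. This case shows the idea of the proof, which
informally runs as follows. Move a hyperplane with $k+1$ degrees of freedom,
and measure its distance to each set in a generic unit chosen for that set.
A color is represented by its farthest member, unless there is a tie for
farthest or the hyperplane meets the whole class. By $(\ast)$ and the
Borsuk--Ulam theorem, there is a position in which no color is represented.
Each tie uses up a degree of freedom, so the $k+2$ colors cannot all be tied.

\section{Proof of the Theorem}

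We first shrink the members of $F$ to polytopes. For each pair
$G_1,G_2\subset F$ whose convex hulls meet, fix a common point. Write it as a
convex combination of points from members of $G_1$, and likewise for $G_2$, and
mark each point used in the member it was taken from. Mark also one arbitrary
point in every member, and replace each member by the convex hull of its
finitely many marked points. Exactly the same pairs have intersecting hulls as
before, so $(\ast)$ still holds, and a transversal to the smaller sets is a
transversal to the original ones.

\medskip

Since $k+1\leq d$, we may regard a point $y=(y_0,\dots,y_{k+1})\in S^{k+1}$ as
the affine function
\[
y(x)=y_0+y_1x_1+\dots+y_{k+1}x_{k+1}
\]
on $\mathbb{R}^d$. For $P\in F$, let $s_P(y)$ be the point of the closed
interval $y(P)$ nearest to $0$. The endpoints of this interval are the least
and greatest values of $y$ on the vertices of $P$, so $s_P$ is continuous and
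odd. We have $s_P(y)=0$ exactly when $y$ vanishes somewhere on $P$. Otherwise
$y$ has the sign of $s_P(y)$ throughout $P$, and $s_P(y)=y(v)$ for some vertex
$v$ of $P$.

Let $K\subset\mathbb{R}$ be the field generated by the coordinates of all the
vertices. As $K$ is countable, we can choose positive reals $c_P$, $P\in F$,
that are algebraically independent over $K$. Define the {\em weight} of $P$ at
$y$ to be
\[
w_P(y)=c_P\,|s_P(y)|.
\]
A member of a circuit is called {\em lightest} at $y$ if no member of that
circuit has smaller weight. Ties are allowed.

\begin{lemma*}
Let $y\in S^{k+1}$ and $M=\{P\in F: s_P(y)\neq0\}$. If every $P\in M$ is a
lightest member of some circuit at $y$, then $\mu(M)\leq k+1$.
\end{lemma*}

\begin{proof}
Let $0<u_1<\dots<u_r$ be the distinct weights of the members of $M$. We show
that
\[
\mu(M)\leq |M|-r\leq k+1.
\]

For each $i$ choose $P_i\in M$ of weight $u_i$, and a circuit $C_i$ in which
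$P_i$ is lightest. All members of $C_i$ have weight at least $u_i$, so
$C_i\subset M\setminus\{P_1,\dots,P_{i-1}\}$. Hence deleting $P_1,\dots,P_r$
from $M$, in this order, never lowers the rank. Only $|M|-r$ members remain,
which gives the first inequality.

For the second, fix $j$ with $y_j\neq0$. Each $P\in M$ has a vertex $v$ and an
index $i$ such that
\[
c_P=\frac{u_i}{|y(v)|}=\pm\frac{u_i/y_j}{y(v)/y_j}.
\]
So the $|M|$ algebraically independent numbers $c_P$, $P\in M$, lie in the
field generated over $K$ by the $r$ ratios $u_i/y_j$ and the $k+1$ ratios
$y_\ell/y_j$ with $\ell\neq j$. Therefore $|M|\leq r+k+1$.
\end{proof}

It remains to find a point $y$ to which the Lemma applies. For $P\in F$ put
\[
a_P(y)=s_P(y)\prod_{C\ni P}\Big(w_P(y)-\min_{Q\in C}w_Q(y)\Big),
\]
where $C$ runs over the circuits containing $P$, and an empty product is $1$.
The product is continuous, even, and nonnegative, and it vanishes exactly when
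$P$ is a lightest member of some circuit. Thus
\[
f(y)=\sum_{P\in F}a_P(y)\,\big(1,\varphi(P)\big)
\]
is a continuous odd map from $S^{k+1}$ to $\mathbb{R}^{k+1}$. By the
Borsuk--Ulam theorem it has a zero $y$.

We claim that $a_P(y)=0$ for all $P$. Let
\[
G_1=\{P: a_P(y)>0\},\qquad G_2=\{P: a_P(y)<0\}.
\]
Every circuit has a lightest member, and that member belongs to neither family.
So $G_1\cup G_2$ contains no circuit, and $\mu(G_1\cup G_2)=|G_1|+|G_2|$.
The function $y$ is positive on $\conv G_1$ and negative on $\conv G_2$, so
$(\ast)$ shows that $\conv\varphi(G_1)$ and $\conv\varphi(G_2)$ are disjoint.
On the other hand, $f(y)=0$ says that
\[
\sum_{P\in G_1}|a_P(y)|\,\big(1,\varphi(P)\big)
=\sum_{P\in G_2}|a_P(y)|\,\big(1,\varphi(P)\big).
\]
If some $a_P(y)$ were nonzero, the common first coordinate of the two sides
would be positive, and dividing by it would give a point of
$\conv\varphi(G_1)\cap\conv\varphi(G_2)$. This proves the claim.

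Consequently every $P$ with $s_P(y)\neq0$ is a lightest member of some circuit.
By the Lemma, the family $G=\{P\in F:s_P(y)=0\}$ satisfies
$\mu(F\setminus G)\leq k+1$. If the function $y$ is not constant, its zero set
is a hyperplane that meets every member of $G$. If it is constant, then it
equals $\pm1$, so $G$ is empty and any hyperplane will do. \qed

\section{Acknowledgements}

Several ingredients are borrowed. The reduction to polytopes and the passage
from $\varphi(P)$ to $(1,\varphi(P))$ are as in \cite{Hol}. Applying the
Borsuk--Ulam theorem to a sum weighted by distances from a hyperplane goes back
to Pollack and Wenger \cite{PW}, and without the product over circuits $f$ is
essentially the map used for uncolored families by McGinnis \cite{McG} and by
McGinnis and Sadovek \cite{MS}. Discarding a lightest member of each circuit is
a familiar form of the greedy algorithm \cite{Kru, Edm}, and algebraic
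independence is a standard way to secure general position. What this note adds
is the product over circuits, together with the count of ties in the Lemma.

\end{document}
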